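\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\f{\varphi}
\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fl{\mathfrak l}
\def\im{\operatorname{im}}\def\rk{\operatorname{rank}}

\begin{document}
\title[Fano deformation rigidity]{Fano deformation rigidity of even orthogonal flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
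\subjclass[2020]{14M15, 14J45, 32G05}
\begin{abstract}
The flag varieties of $\mathrm{SO}_{2n}$ that are rigid under Fano deformation are determined, and an explicit degeneration of each of the others is given. The argument settles the rigidity problem for all simply laced simple groups, apart from finitely many varieties of type $E$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History}

A rational homogeneous variety $G/P$ has no small deformations \cite{Bott}, but its complex structure may jump in a limit. A \emph{Fano degeneration} of $G/P$ is a smooth projective family $X\to\Delta$ over a disc with $X_t\simeq G/P$ for $t\ne0$ and $X_0$ Fano. We say $G/P$ is \emph{rigid under Fano deformation}, or simply \emph{rigid}, if $X_0\simeq G/P$ in every such family.

Hwang and Mok \cite{Hw,HM1,HM2,HM3} proved rigidity in Picard number one. There is a single exception, $\mathrm{OG}(2,7)$, found by Pasquier and Perrin \cite{PP}. In higher Picard number $\bP(T\bP^{2k+1})$ is not rigid \cite{HM3,WW}, while the point-hyperplane flag variety \cite{Wi1} and the complete flag varieties $G/B$ \cite{WW} are. Li \cite{Li1} reduced the problem to simple $G$. He then studied the simply laced case \cite{Li2}, chiefly in Picard number $\rk(G)-1$, and left undecided the variety of flags of lines and planes in the quadric $Q^6$. The classification of the rigid $G/P$ is stated as an open problem by Fu and Li \cite{FL}.

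\subsection{Extending Hwang and Mok}

The method of \cite{HM2}, adapted to higher Picard number in \cite{Li2}, is to compute the graded nilpotent Lie algebra generated by the tangents to lines at a general point of $X_0$. If this algebra is the same as on $G/P$, then Kostant's theorem on Lie algebra cohomology \cite{Kos}, through the work of Tanaka and Yamaguchi \cite{Ta,Ya}, forces $X_0\simeq G/P$. We reduce this computation to two conditions on pairs of nodes of the Dynkin diagram (Theorem \ref{T:graded}).

To verify the conditions we use the smoothness of $X_0$ at special points. When a condition fails, some contraction of $X_0$ has fibers of excess dimension, and these contain projective spaces or quadrics. The homogeneous vector bundles of $G/P$ persist on $X_0$ as topological bundles. Their Chern classes on these subvarieties then violate integrality, except in a short list of cases. Integrality conditions were used for a related purpose, the classification of sections of projections between flag varieties, in \cite{DR,MOS}.

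\subsection{Rigidity of simply laced flag varieties}

Let $P_I$ be the parabolic subgroup associated with a set $I$ of nodes of the Dynkin diagram, so that $G/P_I$ has Picard number $|I|$. We use Bourbaki's numbering. The spinor nodes of $D_n$ are $n-1$ and $n$, and the branch node of $E_n$ is $4$, with neighbors $2,3,5$.

\begin{theorem}\label{T:main}
Let $G$ be a simply laced complex simple group, and let $|I|\ge2$.
\begin{itemize}
\item[(a)] In type $D_n$ with $n\ge5$, the variety $G/P_I$ is rigid if and only if $I$ contains both spinor nodes or neither. In type $D_4$ it is rigid if and only if $I$ contains all three end nodes.
\item[(b)] In type $A_n$ it fails to be rigid if and only if $n$ is odd and $I$ is $\{1,2\}$ or $\{n-1,n\}$.
\item[(c)] In type $E_n$ it is rigid if $I$ contains at least three of the nodes $2,3,4,5$.
\end{itemize}
\end{theorem}

\begin{remark*}
Rigidity is proved in Section \ref{S:proof}, and the degenerations are constructed in Section \ref{S:ex}. We do not decide the remaining varieties of type $E$, nor those of the groups that are not simply laced.
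\end{remark*}

\begin{example*}[Picard number two]
For flags of isotropic subspaces of $\bC^{2n}$, $n\ge4$, the theorem reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
flag & $V_k\subset V_l$, \ $l\le n-2$ & $V_k\subset V_n$, \ $k\le n-2$ & $V_{n-1}$\\ \hline
rigid & always & never & exactly when $n\ge5$\\ \hline
\end{tabular}
\end{center}
\end{example*}

\begin{example*}[Submaximal Picard number]
Suppose $|I|=\rk(G)-1$. The non-rigid simply laced varieties are exactly the $D_n/P_{\{1,\dots,n-2,n\}}$ with $n\ge3$, where $D_3=A_3$. The case $n=4$ is the one left open in \cite{Li2}. Those with $n\ge5$ are counterexamples to \cite[Theorem 1.4]{Li2}, as stated in the arXiv version. Their construction is elementary and is independent of Sections 2--5.
\end{example*}

\section{Fano degenerations}

\subsection{Notation}

Let $G$ be simple, simply laced and adjoint, with diagram $\Gamma$, and write $P=P_I$. Homogeneous bundles are taken with respect to the simply connected cover. Let $L_\a$, $\a\in I$, be the line bundles of the fundamental weights.

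Fix a Fano degeneration $X\to\Delta$. Let $R=\bC\{t\}$, with fraction field $K$. We shrink $\Delta$ freely and, after a finite base change, fix an isomorphism $X_K\simeq(G/P)_K$. The inclusion $X_t\subset X$ is a homotopy equivalence. So every cohomology class on $G/P$ extends to $X$, and every homogeneous bundle extends as a topological bundle. The $L_\a$ extend holomorphically and give a basis of $\mathrm{Pic}\,X_0$. Cohomology has rational coefficients unless stated otherwise, and a class in $H^{2j}$ is said to have \emph{degree} $j$.

We will use the following fact \cite[Ch.~I]{Fu}. If $L$ is ample on an integral projective variety of dimension $k$, with $L^k\le2$ and $h^0(L)\ge k+L^k$, then $L$ embeds the variety as $\bP^k$ or as a quadric.

\subsection{Contractions and lines}

The nef cone is constant in a smooth family of Fano manifolds \cite{Wi2}. By the base point free theorem, $\sum_{\a\notin J}L_\a$ therefore defines a contraction
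$$\f_J:X\to Y^J$$
over $\Delta$, for each $J\subset I$. The $L_\a$ with $\a\notin J$ descend to $Y^J$. By Kodaira vanishing the construction commutes with base change, so $Y^J_0$ is normal and $X_0\to Y^J_0$ has connected fibers. Set $Y_\a=Y^{I\setminus\{\a\}}$. The map $X\to\prod Y_\a$ is finite.

The fibers of $\f_J$ for $t\ne0$ are flag varieties. Their diagram $\Gamma_J$ is the union of the components of $\Gamma\setminus(I\setminus J)$ that meet $J$. Pulling $X$ back along a section of $Y^J$ through a general point of $Y^J_0$ gives a Fano degeneration of this flag variety, which we call a \emph{general $J$-fiber}.

For $J=\{\a\}$ the flag variety $F_\a$ has Picard number one, and is rigid by \cite{Hw,HM1,HM2}. Thus $\f_\a$ is an $F_\a$-bundle near a general fiber in $X_0$. An \emph{$\a$-line} is a rational curve of degree one for $L_\a$ and of degree zero for the other $L_\b$. On $G/P$ these form an irreducible family, of dimension $\nu_\a$ say. The lines in general fibers of $\f_\a$ on $X_0$ also form an irreducible family of dimension $\nu_\a$. A \emph{general $\a$-line} is a general member of this family. It is free, so it misses any given closed subset of codimension two in $X_0$ \cite[II.3.7]{Kol}. It extends to a family of $\a$-lines over $\Delta$.

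Let $T_\b\subset T_{X/\Delta}$ be the kernel of $d\f_\b$. It is reflexive, so it is locally free outside codimension three in $X$, and hence near a general $\a$-line.

\begin{lemma}\label{L:basic}
\begin{itemize}
\item[(a)] The sum $\sum T_\a$ is direct at a general point of $X_0$. If $\ell$ is a general $\a$-line and $\b\ne\a$, then $d\f_\a$ embeds the sheaf $T_\b|_\ell$ in a trivial bundle.
\item[(b)] No proper involutive distribution on an open subset of $X_0$ contains all the $T_\a$.
\item[(c)] The image under $\f_J$ of a general $\a$-line lies in the smooth locus of $Y^J_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $X_0\to Y_\a$ is finite on the fibers of $\f_\a$ and constant on those of the other $\f_\b$.

(b) Start from a general point. Repeatedly replace a subvariety by the closure of the union of the fibers of some $\f_\a$ through its general points. The process stops at the closure of a leaf of the foliation generated by the $T_\a$, so the leaves are algebraic. If the foliation is proper, some nonconstant rational function is constant on its leaves. A general $\a$-line misses the indeterminacy locus, so the moving part of the corresponding pencil has degree zero on it. This holds for all $\a$, so the moving part is numerically trivial, which is absurd.

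(c) A prime divisor of $X_0$ that does not dominate $Y_0^J$ has degree zero on the $\b$-lines with $\b\in J$. Its line bundle therefore comes from $Y^J_0$, and so does the divisor. Hence the preimage of $\mathrm{Sing}\,Y^J_0$ has codimension at least two.
\end{proof}

\begin{lemma}\label{L:linear}
In suitable coordinates, any linear subspace $\bP^k_K\subset(Y_\a)_K$ extends to a morphism $\bP^k_R\to Y_\a$.
\end{lemma}

\begin{proof}
Normalize its closure. The special fiber has no embedded points and has $L_\a$-degree one, so it is integral. It has $h^0(L_\a)\ge k+1$ by semicontinuity, so it is $\bP^k$.
\end{proof}

\begin{lemma}\label{L:excess}
Let $I=\{\a,\b\}$, and let $j$ be the fiber dimension of the map from $\a$-lines on $G/P$ to lines on $G/P_\a$. (So $j=0$ if $\a$ and $\b$ are adjacent.)
\begin{itemize}
\item[(a)] If the images in $Y_\a$ of the general $\a$-lines $\ell$ form a family of dimension $\nu_\a-j$, then $h^0(\ell,T_\b)\le j$.
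\item[(b)] Otherwise $X_0$ contains an irreducible $\nu_\a$-dimensional family of $\a$-lines that does not cover it.
\end{itemize}
\end{lemma}

\begin{proof}
The space $H^0(\ell,T_\b)$ injects into $H^0(N_{\ell/X_0})$ and is killed by the differential of $\ell\mapsto\f_\b(\ell)$. So (a) follows from generic smoothness.

Close up the family of $\a$-lines on the $X_t$, $t\ne0$, in the relative Chow variety. The special fiber consists of $\a$-lines and has pure dimension $\nu_\a$. It maps onto a family of pure dimension $\nu_\a-j$ of curves in $Y_\a$. In case (b) it must have a component other than the family of general $\a$-lines, and such a component cannot cover $X_0$.
\end{proof}

\section{The graded structure of $X_0$}

\subsection{Two conditions}

The set $I$ determines a grading $\fg=\bigoplus\fg_i$, with negative part $\fg_-$. The semisimple part of $\fg_0$ has one simple factor $\fl_C$ for each component $C$ of $\Gamma\setminus I$. Moreover $\fg_{-1}=\bigoplus_{\a\in I}\fg_{-1}^\a$, with irreducible summands. The summand $\fg^\a_{-1}$ corresponds to the distribution $\cD_\a\subset T_\a$ spanned by the tangents to $\a$-lines, and $\cD_\a$ generates $T_\a$ under brackets. It is defined wherever $\f_\a$ is an $F_\a$-bundle.

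Each $\fl_C$ defines a bundle of simple Lie algebras on $X\setminus X_0$. If $C$ is adjacent to $\a\in I$, then $\fl_C$ is also a Levi factor of the isotropy algebra of $F_\a$. So $\f_\a$ provides an extension $\fl_C^\a$ of this bundle across the generic point of $X_0$.

\begin{definition}
The degeneration satisfies the \emph{Levi condition} if $\fl_C^\a=\fl_C^\b$ whenever $C$ is adjacent to both $\a$ and $\b$. It satisfies the \emph{Serre condition} for an ordered pair $(\a,\b)$ of adjacent nodes of $I$ if $H^0(\ell,T_\b)=0$ for a general $\a$-line $\ell$.
\end{definition}

Suppose $\a,\b\in I$ are adjacent. Since $G$ is simply laced, a root supported on $\Gamma_\b$ pairs with $\a^\vee$ to $0$ or $\pm1$. Hence $\cD_\b=T_\b$, and $T_\b$ is a sum of copies of $\cO(-1)$ on the $\a$-lines of $G/P$. Degrees are constant in families, so the Serre condition says that $T_\b|_\ell$ is also a sum of copies of $\cO(-1)$.

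\subsection{The rigidity criterion}

The proof of the next theorem follows the pattern of \cite{HM2,Li2}.

\begin{theorem}\label{T:graded}
Let $|I|\ge2$. If the Levi condition and all the Serre conditions hold, then $X_0\simeq G/P$.
\end{theorem}

\begin{proof}
\emph{Normalization.} Take a section $\sigma$ of $X$ through a general $x\in X_0$, and move $\sigma_K$ to the base point of $(G/P)_K$. By the Levi condition, $\sigma$ determines a single $R$-form of each $\fl_C\otimes K$, isomorphic to $\fl_C\otimes R$. These forms preserve every lattice $\sigma^*\cD_\a\subset\fg^\a_{-1}\otimes K$. After conjugating by a $K$-point of the Levi subgroup $G_0$, the forms are equal to $\fl_C\otimes R$. By irreducibility, $\sigma^*\cD_\a$ is then a scalar multiple of $\fg_{-1}^\a\otimes R$. The center of $G_0$ scales the summands independently. So, setting $\cD=\bigoplus\cD_\a$, we may assume $\sigma^*\cD=\fg_{-1}\otimes R$.

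\emph{The symbol algebra.} Let $\mathfrak m$ be the graded Lie algebra at $x$ of the filtration of $TX_0$ by iterated brackets of $\cD$. It is generated by $\cD_x=\fg_{-1}$. Lemma \ref{L:basic}(b) gives $\dim\mathfrak m=\dim\fg_-$.

The relations of $\fg_-$ are given by $H_2(\fg_-)$, which is computed by Kostant's theorem \cite{Kos}. In the simply laced case they are generated by the kernel of $\Lambda^2\fg_{-1}\to\fg_{-2}$ and by the elements
\begin{equation}\label{E:serre}
[a,[a,b]],\qquad a\in\fg^\a_{-1}\ \hbox{tangent to an $\a$-line},\quad b\in\fg^\b_{-1},
\end{equation}
with $\a,\b\in I$ adjacent.

The quadratic relations hold in $\mathfrak m$ by continuity, because $\cD$ is a subbundle of $T_{X/\Delta}$ near $x$. It suffices to check \eqref{E:serre} for general $a$. Extend $a$ to a local vector field on $X_0$ whose integral curves are affinely parametrized $\a$-lines. On each line, $d\f_\a$ maps $T_\b=\bigoplus\cO(-1)$ to a trivial bundle. So $b$ extends to a section of $T_\b$ whose image under $d\f_\a$ is an affine function of the parameter. Then $d\f_\a[a,[a,b]]=0$, so $[a,[a,b]]\in T_\a=\cD_\a$, and it vanishes in $\mathfrak m$. Thus $\mathfrak m$ is a quotient of $\fg_-$, and $\mathfrak m\simeq\fg_-$ by dimension.

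\emph{Prolongation.} Near $x$, the decomposition of $\cD$ and the bundles $\fl_C$ reduce the structure algebra to $\fg_0$. The vector fields on $X$ tangent to the fibers over $\Delta$ restrict to a Lie algebra $\fa\subset H^0(X_0,TX_0)$ of dimension $\dim\fg$. It preserves this structure by continuity.

By \cite{Ta}, $\fa$ has a filtration, with $\fa^0$ the isotropy algebra at $x$, such that $\mathrm{gr}\,\fa$ embeds in the prolongation of $(\fg_-,\fg_0)$. This prolongation is $\fg$ unless $G/P$ is a projective space \cite[\S5]{Ya}. Hence $\mathrm{gr}\,\fa=\fg$. So $\fa$ is simple, and it is isomorphic to $\fg$ because it deforms to $\fg$.

The preimage in $\fa^0$ of a Borel subalgebra of $\fg_0$ is solvable and has the dimension of a Borel subalgebra of $\fg$. So $\fa^0$ is parabolic. The orbit of $x$ is therefore compact as well as open, and $X_0$ is homogeneous. Its local rigidity gives $X_0\simeq X_t$.
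\end{proof}

\section{Fibers of excess dimension}

\subsection{Basic classes}

Fix $\a\in I$, and set $d=\dim F_\a$ and $h=c_1(L_\a)$. Call a cohomology class on $X$ \emph{basic} if it is pulled back from $G/P_{I\setminus\{\a\}}$. For $s\in Y^\a_0$, let $\Phi_s=\f_\a^{-1}(s)$ and write $\dim\Phi_s=d+e$. Let $M_s$ be the Milnor fiber of $Y^\a\to\Delta$ at $s$.

\begin{lemma}[Key observation]\label{L:key}
\begin{itemize}
\item[(a)] We have $H^i(M_s)=0$ for $i>2e$. The basic classes of degree one, and those of degree greater than $e$, vanish on $\Phi_s$.
\item[(b)] If $s$ is a general point of a subvariety of codimension $c$ in $Y^\a_0$, then $2e\le c$.
\end{itemize}
\end{lemma}

\begin{proof}
The nearby cycle functor commutes with proper direct image and preserves perversity \cite[\S\S4.2, 5.2]{Di}. Since $X\to\Delta$ is smooth, the first property and the Leray--Hirsch theorem give
$$H^*(\Phi_s)\ \simeq\ H^*(\f_\a^{-1}(M_s))\ \simeq\ H^*(M_s)\otimes H^*(F_\a),$$
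compatibly with restriction from $X$. So the top nonzero cohomology group of $M_s$ is $H^{2e}$. Basic classes come from $H^*(M_s)$, and those of degree one come from line bundles on $Y^\a$. This proves (a). By perversity, the set of $s$ with $H^i(M_s)\ne0$ has codimension at least $i$, which proves (b).
\end{proof}

We combine this with an integrality condition. Let $E$ be a topological complex vector bundle on a projective variety $V$ of dimension $k$. Then
\begin{equation}\label{E:int}
c_1(E)=\dots=c_{k-1}(E)=0\quad\Longrightarrow\quad(k-1)!\ \hbox{ divides }\ c_k(E)[V].
\end{equation}
Indeed $\mathrm{ch}(E)=\rk E\pm c_k(E)/(k-1)!$, and $\int\mathrm{ch}(E)\,\mathrm{td}$ is an integer on a resolution of $V$ \cite{AH}.

Now suppose $F_\a$ is $\bP^d$, or a quadric $Q^d$ of even dimension $d\ge4$. Let $E$ be the dual of the direct image of $L_\a$ on $G/P_{I\setminus\{\a\}}$, pulled back to $G/P$. Thus $L_\a^{-1}\subset E$. Let $V\to\Phi_s$ be a map that kills the basic classes of degrees $1,\dots,d-1$. If $F_\a=\bP^d$, the projective bundle relation on $V$ reads
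\begin{equation}\label{E:P}
h^{d+1}+h\,c_d(E)+c_{d+1}(E)=0.
\end{equation}
If $F_\a=Q^d$, then on $V$ the bundle $E$ is oriented orthogonal of rank $d+2$. Its Euler class is basic of degree $d/2+1<d$, so it vanishes. Let $\epsilon$ be the Euler class of $E'=(L_\a^{-1})^\perp/L_\a^{-1}$. From $c(E)=(1-h^2)c(E')$ and $c_d(E')=\pm\epsilon^2$ we obtain
\begin{equation}\label{E:Q}
h\,\epsilon=0\qquad\hbox{and}\qquad c_d(E)=-h^d\pm\epsilon^2.
\end{equation}

\subsection{Large families of lines}

\begin{proposition}\label{P:lines}
Let $\cL$ be an irreducible family of $\a$-lines sweeping out a subvariety $B\subset X_0$ of codimension $m\ge1$.
\begin{itemize}
\item[(a)] Suppose $F_\a$ is a projective space or a quadric of even dimension at least four, and $\dim\cL\ge\nu_\a$. Then $F_\a=\bP^1$. Moreover, each component $Z$ of a general fiber of $B\to\f_\a(B)$ has normalization $\bP^{m+1}$, on which $L_\a$ is $\cO(1)$.
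\item[(b)] If $F_\a=\bP^d$ with $d\ge4$ and $2\le m\le d$, then $\dim\cL\le\nu_\a-2$.
\end{itemize}
\end{proposition}

\begin{proof}
In (b) suppose that $\dim\cL\ge\nu_\a-1$. Let $\f_\a(B)$ have codimension $c$ in $Y^\a_0$ and general point $s$. Let $Z$ lie over $s$, and set $k=\dim Z$. Then $k\le d+e$ and $m=c+d-k$. The variety $Z$ is covered by a family of lines of dimension $\delta=\dim\cL-\dim\f_\a(B)$, and bend-and-break gives $\delta\le2k-2$.

The lines on $\bP^d$ and on $Q^d$ form families of dimensions $2d-2$ and $2d-3$. So in all cases
$$2d-3+c\ \le\ \delta\ \le\ 2k-2 .$$
Since $2e\le c$, it follows that $k=d+e$ and $\delta\ge2k-3$. It also follows that $m\in\{e,e+1\}$, with $m=e$ if $\delta=2k-3$. In (a) with $F_\a=\bP^d$ the lower bound improves by one, so $\delta=2k-2$ and $m=e$. In (b) we have $1\le e\le d$.

On a resolution $Z'$ of $Z$ the general line $\ell$ of the family is free, so $-K_{Z'}\cdot\ell\ge\delta-k+3\ge k$. Hence $K_{Z'}+(k-1)L_\a$ is not pseudoeffective. By \cite[Theorem 5.1]{An}, which builds on work of Fujita and H\"oring, the pair $(Z',L_\a)$ is then birationally equivalent to one of the following:
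\begin{itemize}
\item[$\circ$] $(\bP^k,\cO(1))$;
\item[$\circ$] a normal quadric with $\cO(1)$;
\item[$\circ$] a generalized cone over the Veronese surface;
\item[$\circ$] a $\bP^{k-1}$-bundle over a curve, with $\cO(1)$ on the fibers.
\end{itemize}
If $\delta=2k-2$, then $K_{Z'}+kL_\a$ is not pseudoeffective either, and the same theorem allows only the first case. The third case is impossible, since its covering family of lines has dimension at most $2k-4$.

As $L_\a$ is ample on $Z$, we obtain a finite map $V\to Z$ that pulls $L_\a$ back to $\cO(1)$. Here $V$ is $\bP^k$, a quadric of dimension $k$, or $\bP^{k-1}$. In the first two cases $V$ is the normalization of $Z$. In the last two, $e=m\ge1$.

Suppose a basic class of degree $j$, with $1\le j\le\dim V-e$, restricts on $V$ to a multiple of $h^j$. Some power of it has degree in the interval $(e,\dim V]$, so the multiple is zero by Lemma \ref{L:key}(a). On a quadric of dimension $k$ we have $H^{2j}=\bQ h^j$ for $2j<k$, and also for $2j=k$ if the quadric is singular. Therefore the basic classes of degrees $1,\dots,d-1$ vanish on $V$. Those of degree $d$ vanish too, unless $V=\bP^{k-1}$, or $e=d$ and $V$ is the smooth quadric $Q^{2d}$.

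\emph{The case $F_\a=Q^d$.} If $V$ is a projective space, then $\dim V\ge d$, and \eqref{E:Q} gives $\epsilon=0$ and $c_d(E)=-h^d$. This contradicts \eqref{E:int} on $\bP^d\subset V$. If $V$ is a quadric, then \eqref{E:Q} gives $h\,c_d(E)=-h^{d+1}\ne0$. So $V=Q^{2d}$ and $e=d$, and $c_d(E)$ is a nonzero class of square zero. But the intersection form of $Q^{2d}$ is definite when $d$ is even.

\emph{The case $F_\a=\bP^d$.} If $e=1$, all basic classes of positive degree vanish on $Z$, and \eqref{E:P} gives $h^k=0$, which is absurd. So $e\ge2$ and $\dim V\ge d+1$. If $c_d(E)=0$ on $V$, apply \eqref{E:int} and \eqref{E:P} to a general linear section of $V$ of dimension $d+1$. We find that $d!$ divides $\deg V$. In (a) this applies with $V=\bP^k$, so $d=1$, and (a) is proved.

In (b) it shows that $c_d(E)\ne0$. Since $e\le d$ we have $c_{d+1}(E)=0$, so $h\,c_d(E)=-h^{d+1}$. If $V=\bP^{k-1}$, then $c_d(E)$ has value $-1$ on $\bP^d$. If $V=Q^{2d}$, its values on the two kinds of $\bP^d\subset V$ have sum $-2$. Both contradict \eqref{E:int}, because $(d-1)!\ge6$.
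\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{The Levi condition}

\begin{lemma}\label{L:chain}
If the component $C$ is the interior of the path from $\a$ to $\b$, then $\fl_C^\a=\fl_C^\b$.
\end{lemma}

\begin{proof}
Let $C$ have type $A_{r-1}$, with $r\ge2$. Take a section $\sigma$ through a general point of $X_0$. The path defines a flag subvariety $W_K\subset X_K$ through $\sigma_K$. It is the incidence divisor in a product $\bP^{r+1}\times\bP^{r+1}$ of linear subspaces of $(Y_\a)_K$ and $(Y_\b)_K$.

Extend the two factors by Lemma \ref{L:linear}, and let $W\subset\bP^{r+1}_R\times\bP_R^{r+1}$ be the closure of $W_K$. It is cut out by a bilinear form that is nonzero modulo $t$, so it is normal. It maps to $\prod Y_\g$, over which $X$ is finite, so it maps to $X$.

Suppose the form is degenerate modulo $t$. Then $W_0$ contains some $\bP^{r+1}\times\{y\}$. A hyperplane in this space is a limit of fibers $\bP^r$ of the second projection of $W_t$. There is a homogeneous bundle $E$ of rank $r$ on $G/P$, given by the standard representation of $\fl_C$, that restricts to $T\bP^r(-1)$ on those fibers. So $c(E)=1+h+\dots+h^r$ on $\bP^{r+1}$, and
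$$c(E\oplus\cO(-1))=1-h^{r+1}.$$
This contradicts \eqref{E:int}.

Hence $W$ is the standard incidence variety over $R$. The fibers through $\sigma$ of its two projections are linear subspaces of $F_\a\times\Delta$ and $F_\b\times\Delta$. They induce the forms $\sigma^*\fl^\a_C$ and $\sigma^*\fl^\b_C$ of $\fl_C\otimes K$, and on $W$ these agree.
\end{proof}

\begin{lemma}\label{L:spin}
The Levi condition holds for $\Gamma=D_n$ and $I=\{n-1,n\}$ when $n\ge5$.
\end{lemma}

\begin{proof}
Write $I=\{\a,\b\}$ and $d=n-1\ge4$. Here $G/P$ parametrizes isotropic $d$-planes $\cV$, and $F_\a=F_\b=\bP^d$. Suitable twists $E_\a,E_\b$ of $T_\a,T_\b$ by line bundles both extend $\cV^*$. We have $E_\b|_{F_\b}=T\bP^d(-1)$, and likewise for $\a$.

Multiplying the identity of $\cV^*$ by powers of $t$ gives maps $u:E_\a\to E_\b$ and $v:E_\b\to E_\a$ that are nonzero on $X_0$. Suppose the Levi condition fails. Then $uv$ is a positive power of $t$, so the ranks of $u$ and $v$ on $X_0$ add up to at most $d$. By symmetry we may assume that $u$ has rank $i$ on $X_0$, with $1\le i\le d/2\le d-2$.

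By Proposition \ref{P:lines}(a), case (a) of Lemma \ref{L:excess} holds for both orderings of $I$, with $j=1$. On a general $\b$-line, $T_\a$ has rank $d$ and degree $1-d$, and it has $h^0\le1$. So it is $\cO\oplus\cO(-1)^{d-1}$, and $E_\a$ is $\cO(1)\oplus\cO^{d-1}$.

On a general fiber $F_\b=\bP U$, let $\cG\subset E_\b$ be the saturation of the image of $u$. Its degree is nonnegative by the preceding paragraph, and nonpositive by the stability of $T\bP^d$. So its preimage $\hat\cG\subset U\otimes\cO$ is $\cO(-1)\oplus\cO^i$ on a general line. In particular, two general fibers $\hat\cG_x$ and $\hat\cG_{x'}$ meet in a subspace $A$ of dimension $i$. A third, $\hat\cG_{x''}$, either contains $A$ or lies in $\hat\cG_x+\hat\cG_{x'}$. The latter is impossible, because it contains $x''$ and $i+2<\dim U$. Thus $\hat\cG_x=A+x$ for general $x$.

The spaces $\bP A$ sweep out a subvariety $B\subset X_0$ of codimension $m=d-i+1$, and $2\le m\le d$. We show that $B$ contains too many $\a$-lines.

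Let $\ell$ be a general $\a$-line, extended over $\Delta$. Over $K$ it is a ruling of the surface $\bP^1\times\bP^1$ of all $\cV$ containing a fixed $(d-1)$-plane. The tangents to the two rulings at a point define the same line in $\cV^*$. As in Lemma \ref{L:chain}, the surface extends to a morphism $\bP^1_R\times\bP^1_R\to X$. Let $x\in\ell$ be general, and let $a$ be tangent to $\ell$ at $x$. The $\b$-ruling through $x$ has direction $u(a)$, a general vector of $\cG_x$. So it meets $\bP A$ in one point, which is general in $\bP A$.

As $x$ varies, these points trace out a curve in $\bP^1\times\bP^1$. This curve is disjoint from $\ell$, since $\ell$ misses $B$, so it is an $\a$-ruling $\ell'$. The lines $\ell'$ sweep out $B$. They have the same images in $Y_\a$ as the lines $\ell$, so they form a family of dimension at least $\nu_\a-1$. This contradicts Proposition \ref{P:lines}(b).
\end{proof}

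\subsection{The Serre condition for pointed lines}

\begin{lemma}\label{L:12}
Let $\Gamma$ be $A_{N-1}$ or $D_n$ with $n\ge4$, and let $I=\{\a,\b\}$ with $\a=1$ and $\b=2$. Suppose the Serre condition fails for $(\a,\b)$. Then $\Gamma=A_{N-1}$ with $N\ge4$, or $\Gamma=D_4$.

Moreover, there is a subvariety $B\subset X_0$ meeting a general fiber of $\f_\b$ in a linear space, such that each component $Z$ of a general fiber of $B\to\f_\a(B)$ has normalization $\bP^{N-1}$, respectively $\bP^3$, with $L_\a=\cO(1)$.
\end{lemma}

\begin{proof}
If $N=3$, then $T_\b|_\ell=\cO(-1)$ and the Serre condition holds. So $N\ge4$ in type $A$.

\emph{The family $Y=Y_\a=Y^\b$ is smooth.} Its special fiber is a projective space or a quadric, by its degree and number of sections. In the second case apply Section 4 to $\f_\b$, with $d=2n-4$ and $h=c_1(L_\b)$. The bundle $E$ is a twist of $TQ^{2n-2}$, whose Chern classes are multiples of powers of $c_1(L_\a)$. So $h^{d+2}=0$ on each fiber of $\f_\b$, and $e\le1$. All basic classes of positive degree then vanish on the fiber, and \eqref{E:Q} gives $h^{d+1}=0$. Hence $e=0$, and all the Milnor fibers of $Y$ are acyclic.

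If $Y_0$ were singular, we could write the equation of $Y$ as $\sum x_i^2+\sum t^{a_j}y_j^2=0$ with $0<a_1\le a_2\le\cdots$. At the point where only $y_1$ is nonzero, the Milnor fiber would be homotopy equivalent to a sphere. So $Y_0$ is smooth.

\emph{The subvariety $B$.} Compare $X$ with the family $X'$ of pointed lines on $Y$. Near the generic point of $Y_0$ they are projective bundles $\bP U$ and $\bP U'$, or bundles of smooth quadrics in these, where $U'=T_{Y/\Delta}$. Their identification over $K$ gives maps $p:U'\to U$ and $p':U\to U'$, nonzero on $Y_0$, with $pp'=t^b$. From now on we evaluate them at a general $y\in Y_0$.

The $\a$-line through a general $x$ over $y$ maps to the line with direction $p'(x)$. So $b>0$, by Lemma \ref{L:excess}(a). Thus $d\f_\b(T_\a)$ lies in the proper distribution $\cK=\ker p$.

On the other hand, a general line of $Y_0$, with direction $w$ at $y$, lifts in the limit to an $\a$-line through $p(w)$. These lifts form a family of dimension $\nu_\a$. Its locus $B$ meets the fiber over $y$ in the linear space $\bP(\im p)$, of some codimension $m\ge1$. By Proposition \ref{P:lines}(a), the variety $Z$ through $p(w)$ has normalization $\bP^{m+1}$. So it maps onto a linear subspace $\Lambda\subset Y_0$ of dimension $m+1$. The directions of lines through $y$ that $p$ sends to the point $p(w)$ form a variety of dimension $m$, so they are dense in $\bP T_y\Lambda$.

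\emph{Type $A$.} Here $T_y\Lambda=\bC w+\cK_y$. Since $\cK$ is tangent to each general $\Lambda$, we get $[\cK,\cK]_y\subset\bC w+\cK_y$ for all general $w$. If $\rk p\ge2$, then $\cK$ is involutive, and its preimage in $X_0$ contradicts Lemma \ref{L:basic}(b). So $\rk p=1$ and $m+1=N-1$.

\emph{Type $D$.} We have $m=2n-3-\rk p$, and $\rk p\le n-1$ because $\im p$ is isotropic. Also $m+1\le n-1$, because $Y_0$ is smooth. Therefore $\rk p=n-1=m+1$. This completes the case $n=4$.

Let $n\ge5$. Before reduction modulo $t$, the map $p$ is a similitude with adjoint a unit multiple of $p'$. So $\cK=(\im p')^\perp=\im p'$ is maximal isotropic. Hence
$$T_y\Lambda=\bC w+(\cK_y\cap w^\perp).$$
Let $\hat\cK_y\subset\bC^{2n}$ be the maximal isotropic subspace through $y$ with tangent space $\cK_y$. Write $\Lambda=\bP\Sigma$. The spaces $\Sigma$ form a subvariety $\cZ$ of a spinor variety, and
$$\dim\cZ\ \le\ \dim B-(n-1)\ =\ 2n-3 .$$

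Fix a general $\Sigma$. For general $y\in\bP\Sigma$, write $\Sigma\cap\hat\cK_y=\ker\xi_y$ with $\xi_y\in\Sigma^*$, and let $y^\circ\subset\Sigma^*$ be the annihilator of $y$. Varying $w$ gives the general isotropic $n$-planes that contain $y$ and meet $\hat\cK_y$ in a hyperplane. Hence
$$\xi_y\wedge y^\circ\ \subset\ T_\Sigma\cZ\ \subset\ \textstyle\bigwedge^2\Sigma^* .$$

Suppose that three general points $y_1,y_2,y_3$ give independent covectors $\xi_1,\xi_2,\xi_3$, with span $H$. Then $\xi_i(y_j)$ vanishes exactly when $i=j$. So $\sum\xi_i\wedge y_i^\circ$ maps onto $H\otimes(\Sigma^*/H)$. It also contains the distinct lines $\bigwedge^2(H\cap y_1^\circ)$ and $\bigwedge^2(H\cap y_2^\circ)$ of $\bigwedge^2H$. This gives $\dim\cZ\ge3n-7>2n-3$, a contradiction.

So the $\xi_y$ lie in a pencil, and $\ker\xi_y$ is the member of the pencil that contains $y$. Now $\hat\cK_y$ is the only maximal isotropic subspace other than $\Sigma$ containing $\ker\xi_y$. Thus $y\mapsto\hat\cK_y$ is constant along $\bP(\ker\xi_y)$, whose tangent space is $\cK_y\cap w^\perp$. Varying $w$, we see that this map is constant along $\cK$. It is not constant on $Y_0$, since $\hat\cK_y$ contains $y$. Its composition with $\f_\b$ contradicts Lemma \ref{L:basic}(b).
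\end{proof}

\subsection{Adding a node}

\begin{lemma}\label{L:add}
Suppose the Serre condition fails for $(\a,\b)$, and that $\a,\b$ are the nodes $1,2$ of $\Gamma'=\Gamma_{\{\a,\b\}}$.
\begin{itemize}
\item[(a)] If $\Gamma'=A_{N-1}$, then $N$ is even, and only the middle node of $\Gamma'$ can be adjacent to $\Gamma\setminus\Gamma'$.
\item[(b)] It is impossible that $\Gamma'=D_4$, $\Gamma=D_n$ with $n\ge5$, and $\a=n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:12} to the general $\{\a,\b\}$-fibers. The map $p$ in its proof is defined near the generic point of $Y^\b_0$, with $U'$ the relative tangent bundle of $Y^\b\to Y^{\{\a,\b\}}$. We obtain a subvariety $B\subset X_0$, covered by the varieties $Z$, that meets a general fiber of $\f_\b$ in a linear space.

Let $\g\notin\Gamma'$ be adjacent to $\Gamma'$. Then $\g\in I$. Let $\lambda$ be a general $\g$-line. Since $B$ has linear fibers, $\f_\b(\lambda)$ lifts birationally to a curve through a general point of $B$. Let $V$ be a resolution of the variety swept out by the $Z$ through the general points of this curve. It is fibered over $\bP^1$. Write $f$ for the class of a fiber, and $h=c_1(L_\a)$. On $V$,
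$$f^2=0,\qquad f\,h^{\dim Z}=1,\qquad c_1(L_\g)=f,\qquad c_1(L_\b)\in\bZ f,$$
and the remaining $L_\delta$ are trivial.

By Lemma \ref{L:basic}(c), the image of $V$ in $Y^{\{\a,\b\}}$ is a curve along which $Y^{\{\a,\b\}}\to\Delta$ is smooth. Push $V$ into a nearby fiber $X_t$. Its image in $G/P_{I\setminus\{\a,\b\}}$ then lies in an open set with the homotopy type of a curve. So the integral classes of degree at least two pulled back from $G/P_{I\setminus\{\a,\b\}}$ vanish on $V$.

(a) The variety $G/P$ is the bundle of flags $\cV_1\subset\cV_2\subset\cV$ over $G/P_{I\setminus\{\a,\b\}}$, where $\rk\cV=N$ and $\cV_1=L_\a^{-1}$. Let $x_1=h$ and $x_2$ be the first Chern classes of $\cV_1^*$ and $(\cV_2/\cV_1)^*$. Let $s_j$ be the complete symmetric polynomial of degree $j$ in two variables. We use the relation $c_{N-1}(\cV/\cV_2)=0$.

On $Z$ the bundle $\cV$ has no Chern classes and $x_2=-h$, whether or not a node $\g$ exists. The relation reads $s_{N-1}(h,-h)=0$, so $N$ is even.

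Suppose $\g$ is attached to the node $g$ of $\Gamma'$. Exactly $N-g$ weights of $\cV^*$ pair with $\g^\vee$ to one, and the rest pair to zero. So $c(\cV)=1-(N-g)f$ on $V$. Also $x_2=-h+af$ for some integer $a$. The relation becomes
$$0\ =\ s_{N-1}(x_1,x_2)-(N-g)f\,s_{N-2}(x_1,x_2)\ =\ \Big(\frac{aN}2-(N-g)\Big)f\,h^{N-2}.$$
Since $0<g<N$, this forces $g=N/2$.

(b) Here $\b=n-2$ and $\g=n-4$. Let $\pi_i\in H^2(G/B,\bZ)$ be the classes of the fundamental weights. For $i=n-3,n-1,n$, let $E_i$ be the homogeneous bundle of rank two on $G/P$ whose Chern roots are $\pi_i$ and its image under the $i$-th simple reflection. Then
$$c_1(E_{n-3})=\pi_\b+\pi_\g,\qquad c_1(E_{n-1})=c_1(E_n)=\pi_\b .$$
The quadratic invariant of the Weyl group vanishes in $H^4(G/B,\bZ)$. This says that
$$\sum_i c_2(E_i)\ =\ \pi_\b^2+\Big(\sum_{j\le n-4}\pi_j^2-\sum_{j\le n-5}\pi_j\pi_{j+1}\Big).$$
The class in parentheses comes from $G/P_{I\setminus\{\a,\b\}}$. So $\sum c_2(E_i)=0$ in $H^4(V,\bZ)$. Wu's formula for a bundle of rank two is $\mathrm{Sq}^2c_2=c_1c_2$. It gives, modulo two,
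$$0\ =\ \sum c_1(E_i)\,c_2(E_i)\ =\ f\,c_2(E_{n-3})\ =\ f\,h^2 .$$
This contradicts $fh^3=1$.
\end{proof}

\subsection{Conclusion}

Let $(\Gamma,I)$ be one of the cases asserted to be rigid in Theorem \ref{T:main}. We verify the hypotheses of Theorem \ref{T:graded}.

\emph{The Levi condition.} If $\Gamma=D_n$ with $n\ge5$ and $I=\{n-1,n\}$, this is Lemma \ref{L:spin}. Suppose instead that $I$ contains both spinor nodes and some further node, the largest of which is $k<n-2$. Then $C=\{k+1,\dots,n-2\}$ is the interior of the paths from $k$ to $n-1$ and from $k$ to $n$. So Lemma \ref{L:chain} gives $\fl_C^{n-1}=\fl_C^k=\fl_C^n$. For every other component, in every case, Lemma \ref{L:chain} applies directly. (In type $E$, a component containing the branch node consists of that node alone.)

\emph{The Serre conditions.} Let $\a,\b\in I$ be adjacent. Inspection of the diagrams shows that $F_\a$ and $F_\b$ are projective spaces, with one exception. When $\Gamma=D_n$, $n\ge5$, and $I$ contains neither spinor node, the fiber for the largest node of $I$ is a quadric of even dimension at least four.

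Suppose the condition fails for $(\a,\b)$. Lemma \ref{L:excess} and Proposition \ref{P:lines}(a), applied to a general $\{\a,\b\}$-fiber, give $F_\a=\bP^1$. So $\Gamma'=\Gamma_{\{\a,\b\}}$ has type $A$ or $D$, and $\a,\b$ are its nodes $1,2$. Type $D$ is excluded by Lemmas \ref{L:12} and \ref{L:add}(b). Thus $\Gamma'=A_{N-1}$ with $N\ge4$ even.

If $\Gamma'=\Gamma$, we are in the excluded case of Theorem \ref{T:main}(b). Otherwise Lemma \ref{L:add}(a) shows that $\Gamma'$ consists of the branch node of $\Gamma$ and two entire legs of equal length. There are two possibilities.
\begin{itemize}
\item[$\circ$] $\Gamma=D_n$ and $N=4$. Then $I$ contains exactly one of the two ends of $\Gamma'$, which are the spinor nodes if $n\ge5$.
\item[$\circ$] $\Gamma=E_6$ and $N=6$. Then $I$ omits the branch node and one of its neighbors.
\end{itemize}
Both are excluded by hypothesis. So the Serre conditions hold, and $X_0\simeq G/P$. The remaining assertions of Theorem \ref{T:main} follow from Proposition \ref{P:ex}. \qed

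\section{An explicit description of the degenerations}\label{S:ex}

Up to an automorphism of $\Gamma$, each variety asserted to be non-rigid in Theorem \ref{T:main} is a bundle $\mathrm{Fl}_J(S)$ of flags, with dimensions in $J$, in one of the following vector bundles $S$.
\begin{itemize}
\item[$\circ$] The tautological bundle of rank $n$ on the spinor variety $D_n/P_n$, with $\emptyset\ne J\subset\{1,\dots,n-2\}$. Then $I=J\cup\{n\}$.
\item[$\circ$] The bundle $T\bP^n(-2)$ with $n\ge3$ odd, and $J=\{1\}$. Then $I=\{1,2\}$.
\end{itemize}
In both cases $H^0(S)=0$, and $S^*$ is globally generated with a nowhere vanishing section $\tau$. In the first case $\tau$ is the pairing with a non-isotropic vector, and in the second it is a symplectic form. These sections appear among the nestings of \cite{MOS}. In the second case the family below is the known one \cite{HM3,WW}.

Over the product of the base with $\Delta$, define the vector bundle
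$$\cS\ =\ \{(v,z)\in S\oplus\cO\ |\ \tau(v)=tz\}.$$
Then $\cS_t\simeq S$ for $t\ne0$, while $\cS_0=\ker\tau\oplus\cO$.

\begin{proposition}\label{P:ex}
The family $X=\mathrm{Fl}_J(\cS)$ is a Fano degeneration of $G/P_I$, and $X_0$ is not homogeneous.
\end{proposition}

\begin{proof}
The family is smooth and projective. The $L_\a$ are the ample generator of the base and the bundles $\det\cV_j^*$, where $\cV_j\subset\cS$, $j\in J$, is the universal flag. They are globally generated, because $\cS^*$ is a quotient of $S^*\oplus\cO$. Together they contract no curve of $X_0$. So every combination of them with positive coefficients is ample on $X_0$. The anticanonical class is such a combination on $G/P_I$, and therefore on $X_0$. Thus $X_0$ is Fano.

By Blanchard's lemma, the connected automorphism group of $X_0$ acts on the base. Its elements are induced by isomorphisms between $\cS_0$ and its translates. These preserve the subbundle $\cO\subset\cS_0$ generated by the global sections. So the flags whose smallest member contains this line form a proper nonempty invariant subvariety, and $X_0$ is not homogeneous.
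\end{proof}

\begin{thebibliography}{99}
\bibitem{An} M.~Andreatta, \emph{Minimal Model Program with scaling and adjunction theory}, Internat. J. Math. \textbf{24} (2013); arXiv:1107.4878.
\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.
\bibitem{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.
\bibitem{DR} C.~De Concini and Z.~Reichstein, \emph{Nesting maps of Grassmannians}, arXiv:math/0312039.
\bibitem{Di} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.
\bibitem{FL} B.~Fu and Q.~Li, \emph{Rigidity of wonderful group compactifications under Fano deformations}, arXiv:2007.00275.
\bibitem{Fu} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.
\bibitem{Hw} J.-M.~Hwang, \emph{Rigidity of homogeneous contact manifolds under Fano deformation}, J. Reine Angew. Math. \textbf{486} (1997), 153--163.
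\bibitem{HM1} J.-M.~Hwang and N.~Mok, \emph{Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation}, Invent. Math. \textbf{131} (1998), 393--418.
\bibitem{HM2} J.-M.~Hwang and N.~Mok, \emph{Deformation rigidity of the rational homogeneous space associated to a long simple root}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 173--184.
\bibitem{HM3} J.-M.~Hwang and N.~Mok, \emph{Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation}, Invent. Math. \textbf{160} (2005), 591--645.
\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.
\bibitem{Li1} Q.~Li, \emph{Deformation of the product of complex Fano manifolds}, arXiv:1803.03883.
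\bibitem{Li2} Q.~Li, \emph{Fano deformation rigidity of rational homogeneous spaces of submaximal Picard numbers}, arXiv:1812.04173.
\bibitem{MOS} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, \emph{Nestings of rational homogeneous varieties}, arXiv:1905.01057.
\bibitem{PP} B.~Pasquier and N.~Perrin, \emph{Local rigidity of quasi-regular varieties}, Math. Z. \textbf{265} (2010), 589--600.
\bibitem{Ta} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.
\bibitem{WW} A.~Weber and J.~A.~Wi\'sniewski, \emph{On rigidity of flag varieties}, arXiv:1606.02670.
\bibitem{Wi1} J.~A.~Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. \textbf{64} (1991), 325--332.
\bibitem{Wi2} J.~A.~Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds}, Bull. Lond. Math. Soc. \textbf{41} (2009), 779--781.
\bibitem{Ya} K.~Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.
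\end{thebibliography}
\end{document}
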